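\documentclass[11pt, fleqn]{amsart}
\usepackage{amsfonts, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\renewcommand{\phi}{\varphi}
\newcommand{\lra}{\longrightarrow}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}

\begin{document}
\baselineskip 6 mm

\title[Local deformation of uniform embeddings]{A short proof of the local deformation theorem for uniform embeddings in covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

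\subjclass[2020]{57S05; 58D10, 54E40}
\keywords{Uniform embedding, Uniform homeomorphism, Metric covering projection, Edwards--Kirby theorem}

\begin{abstract}
In this paper we give a short proof of Yagasaki's local deformation theorem for uniform embeddings in metric covering spaces over compact manifolds.
We lift Edwards--Kirby deformations from a fine cover of the base, colored with a number of colors independent of its mesh.
The relative part of the theorem then holds automatically, and a single deformation serves for all subsets that are to be kept fixed.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove, by a simpler argument, the main theorem of T.~Yagasaki \cite{Ya1} on the deformation of uniform embeddings in covering spaces.

An embedding $f$ between metric spaces is \emph{uniform} if $f$ and $f^{-1}$ are uniformly continuous.
If it is also onto, it is a \emph{uniform homeomorphism}.
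Suppose $M$ is a topological manifold, possibly with boundary, carrying a metric $d$.
An embedding $f : W \to M$ of a subset $W \subset M$ is \emph{proper} if $f^{-1}(\partial M) = W \cap \partial M$.
We write $\E^u_\ast(W, M; Y)$ for the set of proper uniform embeddings $W \to M$ fixing $W \cap Y$ pointwise, omitting $Y$ when it is empty, and $\HH^u(M)$ for the group of uniform homeomorphisms of $M$.
Both carry the uniform topology, defined by $d(f,g) = \sup_x d(f(x), g(x)) \in [0,\infty]$.
A \emph{uniform neighborhood} of $X \subset M$ is a set containing
$C_\gamma(X) = \{ x \in M \mid d(x, X) \leq \gamma \}$ for some $\gamma > 0$.

A.\,V.~\v{C}ernavski\u{\i} \cite{Ce} and R.\,D.~Edwards and R.\,C.~Kirby \cite{EK} showed that embeddings close to the inclusion can be deformed canonically to the identity on a compact set.
In \cite{Ya1} Yagasaki obtained the following counterpart for noncompact sets.
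Metric covering projections, which include Riemannian coverings, are defined in Section 2.2.

\begin{theorem}[{\cite[Theorem 1.1]{Ya1}}]\label{thm_main}
Let $\pi : (M, d) \to (N, \rho)$ be a metric covering projection onto a compact topological $n$-manifold, possibly with boundary.
Let $X$, $Y$, $Z$ be closed in $M$, with $Y$ a uniform neighborhood of $Z$, and let $W' \subset W$ be uniform neighborhoods of $X$.
Then the inclusion $i_W$ has a neighborhood $\W$ in $\E^u_\ast(W, M; Y)$ which admits a homotopy
$\phi : \W \times [0,1] \lra \E^u_\ast(W, M; Z)$ with the following properties.
\begin{itemize}
\item[(1)] For all $h \in \W$ and $t \in [0,1]$,
\begin{itemize}
\item[(i)] $\phi_0(h) = h$,
\item[(ii)] $\phi_1(h) = \id$ on $X$,
\item[(iii)] $\phi_t(h) = h$ on $W - W'$, and $\phi_t(h)(W) = h(W)$,
\item[(iv)] $\phi_t(h) = \id$ on $W \cap \partial M$ whenever $h = \id$ on $W \cap \partial M$.
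\end{itemize}
\item[(2)] $\phi_t(i_W) = i_W$ for all $t \in [0,1]$.
\end{itemize}
\end{theorem}

For $X = W' = W = M$ and $Y = Z = \emptyset$, the homotopy $\phi$ contracts a neighborhood of $\id_M$ in the topological group $\HH^u(M)$, keeping $\id_M$ fixed. This gives the next statement.

\begin{corollary}[{\cite[Corollary 1.1]{Ya1}}]
For $M$ as in Theorem~\ref{thm_main}, the group $\HH^u(M)$ is locally contractible.
\end{corollary}

Theorem~\ref{thm_main} is also the input for the results on Euclidean ends in \cite{Ya1}, and for the extension to geometric group actions in the sequel \cite{Ya2}, where it is quoted. The only earlier proof known to us is the original one.

That proof applies the Edwards--Kirby theorem on the sheets over an open set of $N$.
Its main complication is that the set to be kept fixed meets different sheets in different ways.
The sheets are therefore classified by their pattern of intersection with this set, a separate deformation is chosen for each pattern, and the families of pieces that define the patterns are carried through an induction (\cite[Lemma 3.2 and Theorem 3.1]{Ya1}).

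We show that no classification is needed.
We cover $N$ by open sets of diameter less than $r$, colored with $m$ colors so that sets of one color are disjoint, where \emph{$m$ does not depend on $r$}.
On each of these sets we choose one Edwards--Kirby deformation, whose data come from the cover alone.
We use it on all sheets near $X$, one color at a time.
A sheet on which the embedding is already the identity is left alone, simply because the Edwards--Kirby deformation fixes the inclusion.
So a region on which the embedding is the identity loses a margin of at most $r$ at each step, and of at most $mr$ in all.
Since $mr$ is as small as we please, $Z$ stays fixed without any further construction.
In fact one deformation works for all $Z$ at once (Theorem~\ref{thm_general}).

There are two smaller savings.
We use embeddings of open sets, for which properness survives passage to a limit embedding.
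This removes the quasi-proper embeddings of \cite{Ya1} and the extension of the Edwards--Kirby theorem to them.
We also write the deformations as compositions with homeomorphisms of $N$, so that one compact subset of a topological group controls both the maps and their inverses.

From \cite{Ya1} we retain the sheetwise use of the Edwards--Kirby theorem and the idea of obtaining uniformity from the Arzel\`a--Ascoli theorem, but we assume no result of that paper.
Induction over a shrinking cover goes back to \cite{EK}.
Fine covers with a bounded number of colors are classical in dimension theory (cf.\ \cite{Os}), and K.~Mann \cite[Lemma 3.10]{Ma} combined them with Edwards--Kirby fragmentation to prove automatic continuity for homeomorphism groups.

Section 2 describes the sheets of a metric covering and recalls the Edwards--Kirby theorem.
Section 3 treats first one color and then all colors, which proves Theorem~\ref{thm_main}.

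\section{Preliminaries}

\subsection{Conventions} \mbox{}

From now on $\pi : (M,d) \to (N, \rho)$ is as in Theorem~\ref{thm_main}, so that $\partial M = \pi^{-1}(\partial N)$.
Maps are continuous, $\Int$ and $\Fr$ denote topological interior and frontier in $N$, and $O_r(x)$ is the open $r$-ball about $x$.
The distance to the empty set is $\infty$.

Composition of uniformly continuous maps is continuous in the uniform topology, because
$d(f'g', fg) \leq d(f', f) + d(fg', fg)$.
The homeomorphisms of the compact space $N$ form a topological group $\HH(N)$ under the sup-metric.

For $U$ open in $N$, we give the space $\mathcal C(U,N)$ of maps $U \to N$ the compact-open topology, which is metrizable.
Its subspace of proper embeddings fixing $U \cap E$ pointwise is denoted by $\E_\ast(U, N; E)$.
By invariance of domain, every embedding $U \to N$ sends $U - \partial N$ into $N - \partial N$, and every proper embedding $U \to N$ is an open map (pass to the double of $N$).

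\subsection{Sheets of a metric covering projection} \mbox{}

\begin{defn}[\cite{Ya1}]
To say that the covering projection $\pi$ is \emph{metric} means that
\begin{itemize}
\item[$(\natural)_1$] each point of $N$ has an open neighborhood $U$ for which $\pi^{-1}(U)$ splits into disjoint open pieces, each carried isometrically onto $U$ by $\pi$;
\item[$(\natural)_2$] in each fiber, the distances between distinct points have a positive lower bound;
\item[$(\natural)_3$] $\pi$ does not increase distances.
\end{itemize}
\end{defn}

\begin{lemma}[cf.\ {\cite[Lemma 2.1]{Ya1}}]\label{lem_ball}
There is $r_0 > 0$ such that $\pi$ maps $O_r(x)$ isometrically onto $O_r(\pi(x))$ for all $x \in M$ and $0 < r \leq 2r_0$.
\end{lemma}

\begin{proof}
For $y \in N$ choose $a_y > 0$ such that distinct points of $\pi^{-1}(y)$ are at least $3a_y$ apart, and a neighborhood $U_y$ as in $(\natural)_1$ of diameter at most $a_y$.
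Distinct pieces over $U_y$ are then at least $a_y$ apart.
Take a finite subcover of $\{U_y\}$.
Let $2r_0$ be smaller than the corresponding numbers $a_y$, and so small that each $2r_0$-ball of $N$ lies in a member of the subcover.
If $O_r(\pi(x))$ lies in the member $U_y$, then $O_r(x) \subset \pi^{-1}(U_y)$ by $(\natural)_3$.
Hence $O_r(x)$ lies in the piece containing $x$, and $\pi$ maps this piece isometrically onto $U_y$.
\end{proof}

Suppose $0 < r \leq r_0$ and $U \subset N$ is an open set of diameter less than $r$.
By Lemma~\ref{lem_ball}, the relation $d(x,x') < r$ is an equivalence relation on $\pi^{-1}(U)$, and $\pi$ maps each class $S = O_r(x) \cap \pi^{-1}(U)$ isometrically onto $U$.
We call these classes the \emph{sheets} over $U$, and write $\sigma_S : U \to S$ for the inverse of $\pi|_S$.

\subsection{The Edwards--Kirby deformation theorem} \mbox{}

The one deep result we use is the compact deformation theorem on which \cite{Ya1} also rests.
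We need only the following special case of the form quoted in \cite[Theorem 2.1]{Ya1}.

\begin{theorem}[{\cite[Theorem 5.1 and Remark 7.2]{EK}}]\label{thm_EK}
Let $U$ be open in $N$, let $C \subset U$ be compact, and let $D$, $E$ be closed in $N$ with $D \subset \Int E$.
There are a compact set $K \subset U$, a neighborhood $\U$ of $i_U$ in $\E_\ast(U, N; E)$ and a homotopy
$\psi : \U \times [0,1] \lra \E_\ast(U, N; D)$ such that, for all $f$ and $t$,
\begin{itemize}
\item[(a)] $\psi_0(f) = f$, \ $\psi_t(i_U) = i_U$, \ and $\psi_t(f) = f$ on $U - K$;
\item[(b)] $\psi_1(f) = \id$ on $C$;
\item[(c)] $\psi_t(f) = \id$ on $U \cap \partial N$ whenever $f = \id$ on $U \cap \partial N$.
\end{itemize}
\end{theorem}

We restate this in terms of homeomorphisms of $N$.

\begin{lemma}\label{lem_EK}
In the setting of Theorem~\ref{thm_EK} there is a map $g : \U \times [0,1] \lra \HH(N)$ such that, for all $f$ and $t$,
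\begin{itemize}
\item[(a)] $g_0(f) = g_t(i_U) = \id_N$, \ and $g_t(f) = \id$ on $N - K$;
\item[(b)] $f g_1(f) = \id$ on $U \cap (C \cup D)$;
\item[(c)] $g_t(f) = \id$ on $\partial N$ whenever $f = \id$ on $U \cap \partial N$.
\end{itemize}
\end{lemma}

\begin{proof}
The embeddings $f_t = \psi_t(f)$ all agree with $f$ on $\Fr K$. Put $F = f(\Fr K)$.
The set $f_t(\Int K) = f_t(K) - F$ is open and closed in $N - F$.
For $x \in \Int K$ the path $s \mapsto f_s(x)$ runs in $N - F$ and meets this set, so it stays there.
Thus $f_s(K) \subset f_t(K)$ for all $s$ and $t$, and so $f_t(K) = f(K)$.

We may therefore define a homeomorphism $g_t(f)$ to be $f^{-1} f_t$ on $K$ and the identity elsewhere.
Then $f g_t(f) = f_t$ on $U$, and (a)--(c) follow.
The function $(f,t,x) \mapsto g_t(f)(x)$ from $\U \times [0,1] \times K$ to the compact space $K$ has the closed graph
$\{ (f,t,x,y) \mid f(y) = \psi_t(f)(x) \}$.
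Hence it is continuous, and so is $g$.
\end{proof}

\section{Deformation of uniform embeddings}

\subsection{One color case} \mbox{}

We begin by lifting Lemma~\ref{lem_EK} to any collection of sheets over disjoint open sets.

\begin{lemma}\label{lem_one}
Suppose $0 < r \leq r_0$ and $U_1, \dots, U_p$ are disjoint open subsets of $N$ of diameter less than $r$.
Let $C \subset \bigcup_j U_j$ be compact, and let $D$, $E$ be closed in $N$ with $D \subset \Int E$.
Let $\Sigma$ be a collection of sheets over the sets $U_j$, let $V$ be its union, and let $V \subset W \subset M$.
Then there are a neighborhood $\V$ of $i_W$ in $\E^u_\ast(W, M; V \cap \pi^{-1}(E))$ and a map
$G : \V \times [0,1] \lra \HH^u(M)$ such that, for all $h$ and $t$,
\begin{itemize}
\item[(a)] $G_0(h) = \id_M$, \ and $G_t(h) = \id$ on $M - V$ and on every $S \in \Sigma$ with $h|_S = \id$;
\item[(b)] $h G_1(h) = \id$ on $V \cap \pi^{-1}(C \cup D)$;
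\item[(c)] $G_t(h) = \id$ on $\partial M$ whenever $h = \id$ on $W \cap \partial M$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $C \cap U_j$ is compact, so Lemma~\ref{lem_EK} applies to $(U_j, C \cap U_j, D, E)$ and gives $K_j$, $\U_j$ and $g^j$.
Choose $\delta \in (0,r)$ such that, for each $j$, all $f \in \E_\ast(U_j, N; E)$ with $\rho(f, i_{U_j}) \leq \delta$ belong to $\U_j$.
Let $\V$ be the open $\delta$-ball about $i_W$.

For $h \in \V$ and a sheet $S \in \Sigma$ over $U_j$, put $h_S = \pi h \sigma_S : U_j \to N$.
The set $S \cup h(S)$ lies in an open ball of radius $2r$, so $\pi$ is isometric on it.
Hence $h_S \in \E_\ast(U_j, N; E)$ and $\rho(h_S, i_{U_j}) \leq \delta$, so that $h_S \in \U_j$.
Define a bijection $G_t(h)$ of $M$ by
\[
G_t(h) = \sigma_S \, g^j_t(h_S) \, \pi \ \ \text{on each $S \in \Sigma$ over $U_j$}, \qquad G_t(h) = \id \ \ \text{on $M - V$}.
\]
Properties (a)--(c) follow from those in Lemma~\ref{lem_EK}, where for (b) we use that $\pi$ is injective on $S \cup h(S)$.
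We have to check that $G_t(h) \in \HH^u(M)$ and that $G$ is continuous. Both come from (1) below.

\smallskip
(1) \emph{For fixed $h \in \V$, the closure $\K_j$ of $\{ h_S \mid S \in \Sigma \text{ over } U_j \}$ in $\mathcal C(U_j, N)$ is a compact subset of $\U_j$.}

Each $h_S$ is an isometric copy of a restriction of the uniform embedding $h$.
So for each $\e > 0$ there is $\eta > 0$ such that all the maps $f = h_S$ satisfy
\[
\rho(y,y') \leq \eta \ \Rightarrow \ \rho(f(y), f(y')) \leq \e, \qquad
\rho(y,y') \geq \e \ \Rightarrow \ \rho(f(y), f(y')) \geq \eta.
\]
Since $N$ is compact, the first implication and the Arzel\`a--Ascoli theorem show that $\K_j$ is compact.
Both implications pass to every $f \in \K_j$, so $f$ is an embedding.
Likewise $f$ fixes $U_j \cap E$, satisfies $\rho(f, i_{U_j}) \leq \delta$, and sends $U_j \cap \partial N$ into $\partial N$.
As $U_j$ is open, $f$ sends no other point into $\partial N$. Hence $f \in \U_j$.

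\smallskip
(2) \emph{$G_t(h)$ is a uniform homeomorphism.}

By (1), the homeomorphisms $g^j_t(h_S)$ and their inverses lie in a compact subset of $\HH(N)$.
So they have a common modulus of continuity, which is then a modulus for $G_t(h)^{\pm 1}$ on every $S \in \Sigma$.
Suppose $d(x,x')$ is less than $r$ and less than each of the positive numbers $\rho(K_j, N - U_j)$.
If one of $x$, $x'$ lies in $\sigma_S(K_j)$ for some $S \in \Sigma$ over some $U_j$, then both lie in $S$.
Otherwise both are fixed by $G_t(h)$.
Thus $G_t(h)^{\pm 1}$ are uniformly continuous.

\smallskip
(3) \emph{$G$ is continuous.}

If not, there are $\e > 0$, a convergent sequence $(h^k, t_k) \to (h,t)$ in $\V \times [0,1]$ and sheets $S_k \in \Sigma$, which we may take over a single $U_j$, such that
\[
\rho\big( g^j_{t_k}(h^k_{S_k}), \, g^j_t(h_{S_k}) \big) \geq \e \quad \text{for all $k$}.
\]
By (1) we may assume that $h_{S_k} \to f \in \U_j$.
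Since $\rho(h^k_{S_k}, h_{S_k}) \leq d(h^k, h) \to 0$, also $h^k_{S_k} \to f$.
Then both homeomorphisms in the display converge to $g^j_t(f)$, a contradiction.
\end{proof}

\subsection{General case} \mbox{}

We deduce Theorem~\ref{thm_main} from the next statement, in which the deformation is chosen before the set $Z$.

\begin{theorem}\label{thm_general}
Suppose $\gamma > 0$, $X \subset M$ and $C_\gamma(X) \subset W \subset M$.
There are a neighborhood $\W_0$ of $i_W$ in $\E^u_\ast(W, M)$ and a map
$H : \W_0 \times [0,1] \lra \HH^u(M)$ such that, for all $h$ and $t$,
\begin{itemize}
\item[(a)] $H_0(h) = H_t(i_W) = \id_M$, \ and $H_t(h) = \id$ on $M - C_\gamma(X)$;
\item[(b)] $h H_1(h) = \id$ on $X$;
\item[(c)] $H_t(h) = \id$ on $\partial M$ whenever $h = \id$ on $W \cap \partial M$;
\item[(d)] $H_t(h) = \id$ on every set $Z \subset M$ such that $h = \id$ on $W \cap C_\gamma(Z)$.
\end{itemize}
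\end{theorem}

\begin{proof}
(1) \emph{The colored cover.}
Embed the compact manifold $N$ topologically in some $\IR^q$, with the maximum norm $\| \cdot \|$.
The colors are the $m = 2^q$ cosets $\Gamma_1, \dots, \Gamma_m$ of $2\IZ^q$ in $\IZ^q$.
Put $r = \min\{ r_0, \gamma/m \}$.
Since $N$ is compact, after composing the embedding with a large dilation we may assume that all the open sets
\[
U_v = \{ y \in N \mid \| y - v \| < 1 \} \qquad (v \in \IZ^q)
\]
have $\rho$-diameter less than $r$.
Only finitely many are nonempty, and those of one color are disjoint.
Choose $1 > s_1 > \dots > s_m = 1/2$ and define compact sets
\[
B_i(s) = \{ y \in N \mid \| y - v \| \leq s \text{ for some } v \in \Gamma_i \}, \qquad
A_i = B_1(s_i) \cup \dots \cup B_i(s_i).
\]
Then $A_m = N$, and we put $A_0 = \emptyset$.

For $T \subset M$ write $T_i = C_{(m-i)r}(T)$, so that $C_\gamma(T) \supset T_0 \supset \dots \supset T_m \supset T$.
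Since sheets have diameter less than $r$,
\begin{itemize}
\item[$(\ast)$] a sheet which meets $T_i$ is contained in $T_{i-1}$.
\end{itemize}

For $i = 1, \dots, m$ let $\Sigma_i$ consist of those sheets over the sets $U_v$ $(v \in \Gamma_i)$ which meet $X_i$.
By $(\ast)$ their union $V_i$ lies in $X_{i-1} \subset W$.
Apply Lemma~\ref{lem_one} to the nonempty sets $U_v$ $(v \in \Gamma_i)$ and $\Sigma_i$, with
\[
C = B_i(s_i), \qquad D = B_1(s_i) \cup \dots \cup B_{i-1}(s_i), \qquad E = A_{i-1}.
\]
Here $C \cup D = A_i$, and $D \subset \Int E$ because $s_i < s_{i-1}$ (for $i = 1$ both are empty).
We obtain $G^i : \V_i \times [0,1] \to \HH^u(M)$.
Its values are the identity outside $V_i \subset W$, so they preserve $W$ and act on $\E^u_\ast(W,M)$ by right composition.

\smallskip
(2) \emph{The deformation.}
For $h \in \E^u_\ast(W,M)$ put
\[
h_0 = h, \qquad h_i = h_{i-1} \, G^i_1(h_{i-1})|_W \quad (i = 1, \dots, m).
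\]
We show by induction that $h \mapsto h_i$ is defined and continuous on a neighborhood of $i_W$, that it fixes $i_W$, and that
\begin{itemize}
\item[$(\ast\ast)$] $h_i = \id$ on $X_i \cap \pi^{-1}(A_i)$.
\end{itemize}
This is trivial for $i = 0$. Assume it for $i - 1$.
Since $V_i \subset X_{i-1}$, we have $h_{i-1} = \id$ on $V_i \cap \pi^{-1}(A_{i-1})$.
So $h_{i-1} \in \V_i$ for $h$ near $i_W$, and there $h \mapsto h_i$ is defined and continuous.
It fixes $i_W$, since $G^i_t(i_W) = \id_M$ by Lemma~\ref{lem_one}\,(a).
Now let $x \in X_i \cap \pi^{-1}(A_i)$.
If $x \in V_i$, then $h_i(x) = x$ by Lemma~\ref{lem_one}\,(b).
If $x \notin V_i$, then by the choice of $\Sigma_i$ the point $\pi(x)$ lies in no $U_v$ with $v \in \Gamma_i$.
So $\pi(x) \in A_i - B_i(s_i) \subset A_{i-1}$, and $h_i(x) = h_{i-1}(x) = x$.

Let $\W_0$ be a neighborhood of $i_W$ on which $h_m$ is defined, and put
\[
H_t(h) = G^1_t(h_0) \, G^2_t(h_1) \cdots G^m_t(h_{m-1}).
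\]
Then $H$ is continuous, and (a) holds because it holds for each factor.
Moreover $h H_1(h)|_W = h_m$, so (b) follows from $(\ast\ast)$ with $i = m$.

\smallskip
(3) \emph{The fixed sets.}
If $h_{i-1} = \id$ on $W \cap \partial M$, then $G^i_t(h_{i-1}) = \id$ on $\partial M$ by Lemma~\ref{lem_one}\,(c), and so $h_i = \id$ on $W \cap \partial M$.
Induction gives (c).

If $h_{i-1} = \id$ on $W \cap Z_{i-1}$, then by $(\ast)$ it is the identity on every sheet of $\Sigma_i$ which meets $Z_i$.
Hence $G^i_t(h_{i-1}) = \id$ on $Z_i$ by Lemma~\ref{lem_one}\,(a), and so $h_i = \id$ on $W \cap Z_i$.
Since $Z_0 \subset C_\gamma(Z)$ and $Z \subset Z_i$, induction gives (d).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_main}]
Choose $\gamma > 0$ with $C_\gamma(X) \subset W'$ and $C_\gamma(Z) \subset Y$, take $\W_0$ and $H$ from Theorem~\ref{thm_general}, and set
\[
\W = \W_0 \cap \E^u_\ast(W, M; Y), \qquad \phi_t(h) = h \, H_t(h)|_W.
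\]
The uniform homeomorphism $H_t(h)$ is the identity outside $W'$, so it maps $W$ onto $W$.
Hence $\phi_t(h)$ is a proper uniform embedding which depends continuously on $(h,t)$ and satisfies (1)(iii).
By (d) it belongs to $\E^u_\ast(W, M; Z)$.
Finally, (a) gives (1)(i) and (2), (b) gives (1)(ii), and (c) gives (1)(iv).
\end{proof}

\end{document}
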